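\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,left=26mm,right=26mm,top=24mm,bottom=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{\bfseries The Query Complexity of Prime Partitions\\[2pt]of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the randomized query complexity of computing the prime partition of an $n$-element matroid, together with its order, is $(1/16+o(1))n^2$ in the independence oracle model. The lower bound holds at the single parameter $2$, and a polynomial time algorithm meets it for all parameters at once. Only the order needs quadratically many queries. The blocks at all parameters can be found with $O(n^{9/5}\log^3 n)$ queries. The same bound holds for the exact strength, the exact fractional covering number, and the nucleolus of the matroid covering game, whether or not its core is empty.
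\end{abstract}

\section{Introduction}
Let $\mathcal M$ be a matroid on a set $N$ of $n$ elements, given by an independence oracle, and let $r$ be its rank function. For each rational $t$, the minimizers of $t\,r(S)+|N\setminus S|$ form a lattice. The \emph{prime partition at $t$} groups the elements that no minimizer separates, and its order records which blocks force which others into a minimizer. Liu, Xiao, and Fang~\cite{LXF26} computed the partition and its order at a given $t$ in polynomial time. We determine how many queries this takes. A randomized polynomial time algorithm finds the ordered prime partitions at \emph{all} parameters with
\[
 \frac{n^2}{16}+O\Bigl(\frac{n^2}{\log^{1/3}n}\Bigr)
\]
queries, and every algorithm needs $\lfloor n/4\rfloor^2-1$ queries at $t=2$ alone. The main step is to find the blocks with $O(n^{9/5}\log^3n)$ queries.

The problem belongs to the theory of principal partitions; see Narayanan and Vartak~\cite{NV81} and the survey of Fujishige~\cite{Fuj09}. The algorithm of~\cite{LXF26} solves matroid union problems on up to $n^2$ copies of the elements and then builds an exchange graph with $O(n^3)$ queries. Better bounds are known for finding one minimizer. The cutting plane method of Lee, Sidford, and Wong~\cite{LSW15} needs $\widetilde O(n)$ runs of the greedy algorithm, hence $\widetilde O(n^2)$ queries, where $\widetilde O$ hides logarithmic factors. Ene and Nguyen~\cite{EN26} minimize any submodular function with $O(n^2\log n)$ evaluations. For integer $t$, Quanrud~\cite{Qua24} needs only $\widetilde O(n^{3/2})$ queries. At $t=p/q$ that bound becomes $\widetilde O((qn)^{3/2})$, and the parameters of interest can have $q$ of order $n$. We know of no earlier $o(n^2)$ bound for finding one minimizer at an arbitrary rational parameter, or for the exact strength or fractional covering number.

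We treat $t=p/q$ in one of two ways. When $p$ is small, we compute $p$ optimal bases by a push--relabel method that examines a random sample of the bases at each step. When $p$ is large, we do not compute optimal bases at $t$. We take the few bases that are optimal at a nearby simpler fraction and let them perform a random walk. The walk is steered by a maximum flow, and it soon reaches bases whose exchange graph displays every minimizer at $t$. Once the blocks are known, we learn their order by extracting complete bipartite subgraphs. Munro and Nicholson~\cite{MN12} used such subgraphs to store a known order in nearly optimal space.

In the matroid covering game, a coalition of elements pays for the fewest independent sets that cover it. Polynomial time algorithms for the nucleolus were given for graphic matroids by Xiao and Fang~\cite{XF23}, when the core is nonempty, and by Ebert and Ellerbrock~\cite{EE26} without that assumption. Liu, Xiao, and Fang~\cite{LXF26} expressed the nucleolus for every loopless matroid through the levels of the order. We compute these levels without learning the order. The nucleolus therefore takes $O(n^{9/5}\log^3n)$ queries, although a description of the core takes $(1/16+o(1))n^2$. Our algorithms have a small probability of error, and we do not claim that the exponent $9/5$ is optimal.

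Section~\ref{sec:prelim} recalls prime partitions and exchange graphs. Section~\ref{sec:blocks} computes the blocks. Section~\ref{sec:order} computes the order and proves the lower bound. Section~\ref{sec:game} treats the covering game.

\section{Prime partitions and exchange graphs}\label{sec:prelim}
\subsection{Matroid notation and queries}
We assume $n\geq2$. For a vector $y$ on $N$, put $y(S)=\sum_{v\in S}y(v)$, and for a real $z$, put $z^+=\max\{z,0\}$. If $B$ is a base and $v\notin B$, then $C(B,v)$ denotes the unique circuit in $B+v$. A \emph{query} asks whether a set is independent.

The set $(B\setminus U)+v$ is independent exactly when $C(B,v)-v$ meets $U$, so one query decides the latter. If $I$ is independent and $I\cup\{u_1,\ldots,u_s\}$ is dependent, binary search finds with $O(\log n)$ queries the first $u_j$ that is spanned by $I\cup\{u_1,\ldots,u_{j-1}\}$. With $I=\{v\}$ for a nonloop $v\notin B$, this finds the last element of $C(B,v)-v$ in any prescribed ordering of $B$. This use of binary search is due to Nguyen~\cite{Ngu19} and to Chakrabarty, Lee, Sidford, Singla, and Wong~\cite{CLSSW19}.

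All our algorithms run in polynomial time and may draw uniform random integers. \emph{With high probability} means with probability at least $1-n^{-\kappa}$, where the constant $\kappa$ can be prescribed and affects only the constants hidden in $O(\cdot)$. We write $K$ for a sufficiently large constant multiple of $\lceil\log n\rceil$. A run that exceeds its stated bound is stopped and counted as a failure, so the query bounds hold in the worst case.

\subsection{The prime partition and its order}
For $t<1$ the only minimizer is $N$. For the other parameters it is convenient to use $\lambda=1/t$. For $0\leq\lambda\leq1$, let $\mathcal U_\lambda$ be the family of minimizers of
\[
 f_\lambda(S)=r(S)-\lambda|S|.
\]
By submodularity, $\mathcal U_\lambda$ is closed under union and intersection. Let $X^-_\lambda$ and $X^+_\lambda$ be its smallest and largest members.

\begin{definition}
The \emph{variable blocks} at $\lambda$ are the classes of elements of $X^+_\lambda\setminus X^-_\lambda$ that lie in the same minimizers. We write $Q\preceq Q'$ if every minimizer containing $Q$ contains $Q'$. The \emph{prime partition} consists of $X^-_\lambda$, $N\setminus X^+_\lambda$ and the variable blocks. A \emph{block chain} consists of $X^-_\lambda$ and a list $Q_1,\ldots,Q_k$ of the variable blocks such that $X^-_\lambda\cup Q_1\cup\cdots\cup Q_j\in\mathcal U_\lambda$ for every $j$.
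\end{definition}

The minimizers are the unions of $X^-_\lambda$ with the upper sets of $\preceq$. Thus a block chain gives the partition and, read backwards, one linear extension of its order.

The minimizers grow with $\lambda$:
\begin{equation}\label{eq:monotone}
 \lambda<\lambda',\quad S\in\mathcal U_\lambda,\quad S'\in\mathcal U_{\lambda'}
 \quad\Longrightarrow\quad S\subseteq S'.
\end{equation}
Indeed, $0\leq f_\lambda(S\cap S')-f_\lambda(S)+f_{\lambda'}(S\cup S')-f_{\lambda'}(S')\leq(\lambda-\lambda')|S\setminus S'|$.

For $A\subseteq Z\subseteq N$, let $\mathcal M[A,Z]$ be the minor obtained by restricting to $Z$ and contracting $A$. Its objective at $T\subseteq Z\setminus A$ is $f_\lambda(A\cup T)-f_\lambda(A)$. If some member of $\mathcal U_\lambda$ lies between $A$ and $Z$, the minimizers of the minor are therefore the sets $S\setminus A$ for all such members $S$. Once a base of $A$ is known, a query to the minor is one query to $\mathcal M$.

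\subsection{Exchange graphs}\label{sec:exchange}
Consider a list $B_1,\ldots,B_p$ of bases, with repetitions allowed. The \emph{load} $c(v)$ is the number of indices $i$ with $v\in B_i$. The base $B_i$ \emph{supplies} an arc $v\to u$ if $v\notin B_i$ and $u\in C(B_i,v)-v$. These arcs form the \emph{exchange graph} of the list, and a set is \emph{closed} if no arc leaves it. Define the \emph{deficiency} of $S$ by
\[
 g(S)=p\,r(S)-c(S)=\sum_{i=1}^p\bigl(r(S)-|B_i\cap S|\bigr).
\]
It is a nonnegative integer, and
\begin{equation}\label{eq:closed}
 S\text{ is closed}\quad\Longleftrightarrow\quad g(S)=0,
\end{equation}
since both sides say that each $B_i\cap S$ spans $S$.

Fix an integer $q$ with $0\leq q\leq p$. Call $v$ \emph{underloaded} if $c(v)<q$ and \emph{overloaded} if $c(v)>q$. With $L(c)=\sum_v\min\{q,c(v)\}$, every $S\subseteq N$ satisfies
\begin{equation}\label{eq:gap}
 p\,r(S)+q|N\setminus S|-L(c)
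 =g(S)+\sum_{v\in S}(c(v)-q)^++\sum_{v\notin S}(q-c(v))^+ .
\end{equation}
The minimum of this quantity over $S$ is the \emph{gap} of the list. The list is \emph{optimal for $(p,q)$} if its gap is zero.

For an optimal list with $p\geq1$, equation~\eqref{eq:gap} shows that the minimizers at $\lambda=q/p$ are the closed sets containing all underloaded elements and no overloaded element. Hence $X^-_\lambda$ is the set reachable from the underloaded elements, $N\setminus X^+_\lambda$ is the set that can reach an overloaded element, and the variable blocks are the remaining strongly connected components. This description is Theorem~3.1 of~\cite{LXF26}.

\section{Computing the blocks}\label{sec:blocks}

The procedures of Sections~\ref{sec:search}--\ref{sec:walk} will be applied to minors of the input. In these sections $N$ has $m$ elements, where $1\leq m\leq n$. Logarithms and error probabilities still refer to $n$.

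\subsection{Searching the exchange graph}\label{sec:search}

We search the exchange graph without constructing it. Aprile and Ronco~\cite{AR26} do this for the undirected graph of one base, and Quanrud~\cite{Qua24} for independent sets kept in a special order. For an arbitrary list, the point is that counting tells us, without any query, which base supplies an arc leaving a set of known rank.

\begin{lemma}\label{lem:search}
For any list of bases, each of the following can be found deterministically with $O(m\log n)$ queries, whatever the length of the list.
\begin{enumerate}
\item[(a)] The set of elements reachable from a given set.
\item[(b)] The strongly connected components, listed so that every initial union is closed.
\item[(c)] The set of elements that can reach a given set $T$.
\item[(d)] Given disjoint sets $S_0,T$ with a path from $S_0$ to $T$, elements $v\in S_0$ and $u\in T$ and a list of as many bases with load $c+\mathbf 1_{\{v\}}-\mathbf 1_{\{u\}}$.
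\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we know a base $I$ of a set $S$. If $|B_i\cap S|=|I|$ for every $i$, then $S$ is closed. Otherwise take $i$ with $|B_i\cap S|<|I|$. The set $I\cup(B_i\setminus S)$ has more than $r(N)$ elements, so binary search finds $u\in B_i\setminus S$ spanned by $I\cup(B_i-u)$. Since $B_i-u$ does not span $u$, it fails to span some $v\in I$. Then $B_i$ supplies the arc $v\to u$. Thus $O(\log n)$ queries either show that $S$ is closed, or give the head of an arc leaving $S$ and a base that supplies it. We call this an \emph{exit step}. It does not identify the tail.

For (a), find a base of the given set greedily and repeat exit steps. Add each head to the set, and update its base with one query.

For (b), we use path-based depth-first search~\cite{Gab00}. Keep a closed set $F$ of finished elements with a base $I$, and a stack $C_1,\ldots,C_s$ of disjoint strongly connected sets outside $F$, with an arc from each to the next. Each $C_j$ carries a subset $J_j$ such that $I\cup J_j$ spans $C_j$. A singleton enters the stack with $J_j=C_j$. Whenever the stack is empty, put any unfinished element on it.

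In each round, while $I\cup J_s$ is dependent, find an element of $J_s$ spanned by the rest of $I\cup J_s$ and discard it from $J_s$. Then $I\cup J_s$ is a base of $F\cup C_s$, and we apply an exit step to this set. If it is closed, then $C_s$ is a component; move it into $F$ and add $J_s$ to $I$. Otherwise we obtain a head $u$, and the tail lies in $C_s$ because $F$ is closed. If $u\in C_j$, merge $C_j,\ldots,C_s$, and likewise $J_j,\ldots,J_s$. If $u$ is not on the stack, put $\{u\}$ on top. Each element enters the stack once and is discarded at most once. There are $O(m)$ rounds, which proves (b).

For (c), scan the components in the order given by (b). Keep the union $Y$ of the scanned components that cannot reach $T$, together with a base of $Y$. Arcs leaving the next component $C$ end in scanned components. So $C$ cannot reach $T$ exactly when $C\cap T=\varnothing$ and $Y\cup C$ is closed. By~\eqref{eq:closed}, we can test this by extending the base greedily, with $|C|$ queries.

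For (d), run (a) from $S_0$ until it finds an element $u\in T$. List the elements of $S_0$ first and the others in their order of discovery. Each discovered element $w$ comes with a base $B(w)$ that supplies an arc into $w$ from an earlier element. Starting at $w=u$, test the earlier elements from right to left until such a tail is found, and repeat from that tail until $S_0$ is reached. No element is tested twice. With at most $m$ queries we obtain a path $w_0,\ldots,w_s$ from some $v\in S_0$ to $u$.

We now shorten the path. From the current vertex $w_a$, initially $w_0$, jump to the vertex $w_b$ of largest index in $C(B(w_{a+1}),w_a)$, and assign this arc to the base $B(w_{a+1})$. Here $b>a$, and one binary search finds $b$. Perform the exchanges of the new path from last to first, each in its assigned member of the list. When the turn of $w_a\to w_b$ comes, all elements removed so far have index greater than $b$, and all elements inserted have index at least $b$. The circuit $C(B(w_{a+1}),w_a)$ is therefore still the fundamental circuit of $w_a$, and the exchange gives a base. The changes of load cancel at the inner vertices.
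\end{proof}

We call the operation in (d) a \emph{transfer from $v$ to $u$}.

\subsection{Computing a short optimal list}\label{sec:short}

A transfer from an underloaded element to an overloaded one lowers the gap by one. We first remove most of the gap more cheaply. We use the push--relabel method of Frank and Mikl\'os~\cite{FM12}, stopped at a bounded height and followed by augmenting paths as in Quanrud~\cite{Qua24}. The difference is that we raise a label after testing only a sample of the bases. Labels then become inaccurate for some bases, but a large error allows a long push, which pays for the samples that found it.

\begin{lemma}\label{lem:push}
Let $1\leq p\leq n$, $0\leq q\leq p$ and $1\leq D\leq n$ be integers. Given $p$ bases with gap at most $m$, we can find with $O(mD\log^2n)$ queries $p$ bases whose gap is, with high probability, at most $pm(1+2\log_2D)/D$.
\end{lemma}
\begin{proof}
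Each element has a label $\ell(v)\in\{0,\ldots,D\}$, initially zero. Put $N_j=\{v:\ell(v)\geq j\}$, and let $\sigma_i(v)$ be the largest $j\in\{0,\ldots,D\}$ such that $B_i\cap N_j$ spans $v$. One query compares $\sigma_i(v)$ with a given threshold. If $\sigma_i(v)<\ell(v)$, then $v$ is a nonloop outside $B_i$, and $\sigma_i(v)$ is the smallest label in $C(B_i,v)-v$.

A \emph{trial} is made at an underloaded element $v$ of label $j<D$. Go through the powers of two $h=1,2,4,\ldots$ that divide $j+1$, in increasing order. For each $h$, draw a batch of $Kh$ independent uniform indices $i$ and test whether
\begin{equation}\label{eq:test}
 \sigma_i(v)\leq j-h .
\end{equation}
At the first success, find an element $u$ of smallest label in $C(B_i,v)-v$, replace $B_i$ by $B_i-u+v$, and end the trial. This is a \emph{push}, and its \emph{drop} $\ell(v)-\ell(u)$ is at least $h$. If all tests fail, \emph{relabel} $v$ by raising its label to $j+1$.

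The trials are grouped into \emph{tours}. A tour starts at any underloaded element of label less than $D$. After a relabel, it stays at $v$, and it ends if $\ell(v)=D$. After a push, it moves to $u$. If $u$ was overloaded, the gap has fallen by one and the tour ends. Otherwise the gap is unchanged, $u$ is underloaded, and the tour goes on. We stop when all underloaded elements have label $D$. No element ever becomes overloaded, so the overloaded elements keep label zero.

We first count the queries. There are at most $mD$ relabels. The drops of a tour add up to its number of relabels, plus its initial label, minus its final label. At most $m$ tours lower the gap, and all others end at label $D$. Hence all drops add up to at most $2mD$. A trial ending in a push of drop $\delta$ costs $O(\delta\log n)$ queries. A relabel to $j+1$ costs $O(\log n)$ times the largest power of two dividing $j+1$. For each element these powers add up to $O(D\log n)$. The total is $O(mD\log^2n)$.

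Next, no value $\sigma_i(w)$ ever decreases. A relabel only enlarges the sets $B_i\cap N_j$. Consider a push that replaces $u$ by $v$. For $j\leq\ell(u)$, the circuit $C(B_i,v)$ lies in $N_j$, so the span of $B_i\cap N_j$ is unchanged. For $j>\ell(u)$, this set loses no element.

If more than $p/h$ indices satisfy~\eqref{eq:test}, the batch misses all of them with probability at most $(1-1/h)^{Kh}\leq\exp(-K)$, whatever happened before. There are $O(mD\log n)$ batches. With high probability, therefore, at most $p/h$ indices satisfy~\eqref{eq:test} whenever a whole batch fails. Assume this from now on.

At the end, put $s_i(v)=(\ell(v)-\sigma_i(v))^+$. Let $h$ be a power of two with $2h\leq\ell(v)$, and let $j+1$ be the largest multiple of $h$ not exceeding $\ell(v)$. Then $j-h\geq\ell(v)-2h$. The batch for $h$ failed when $v$ was relabeled to $j+1$, and $\sigma_i(v)$ has not decreased since. Thus at most $p/h$ indices have $s_i(v)\geq2h$. Every integer $s\geq0$ is at most $1+\sum_{2h\leq s}2h$, where $h$ ranges over the powers of two. It follows that
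\[
 \sum_{i=1}^ps_i(v)\leq p+\sum_{2h\leq\ell(v)}2h\cdot\frac ph\leq p(1+2\log_2D).
\]
For $1\leq j\leq D$, the set $N_j$ contains all underloaded elements and no overloaded element. By~\eqref{eq:gap}, the gap is at most $g(N_j)$. Moreover, $r(N_j)-|B_i\cap N_j|$ is at most the number of elements of $N_j$ not spanned by $B_i\cap N_j$. These are the elements with $\sigma_i(v)<j\leq\ell(v)$. Summing over $i$ and $j$ gives
\[
 \sum_{j=1}^Dg(N_j)\leq\sum_{v\in N}\sum_{i=1}^ps_i(v)\leq pm(1+2\log_2D).\qedhere
\]
\end{proof}

The initial gap is kept small by scaling, as for network flows~\cite{Gab85}.

\begin{theorem}\label{thm:short}
Let $1\leq p\leq n$ and $0\leq q\leq p$. With high probability, an optimal list for $(p,q)$ and a block chain at $q/p$ can be found with $O(m^{3/2}p^{1/2}\log^2n)$ queries.
\end{theorem}
\begin{proof}
Recursively find an optimal list for $(\lfloor p/2\rfloor,\lfloor q/2\rfloor)$. The empty list is optimal for $(0,0)$. Take each base twice, and add any base if $p$ is odd. The new value of $L$ is at least twice the old one. The new value of $p\,r(S)+q|N\setminus S|$ exceeds twice the old one by at most $r(S)+|N\setminus S|\leq m$. Hence the new gap is at most $m$.

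Lemma~\ref{lem:push} with $D=\lceil\sqrt{pm}\,\rceil$ lowers the gap to $O(\sqrt{pm}\log n)$. While an underloaded element can reach an overloaded one, make a transfer. When none can, the set reachable from the underloaded elements makes~\eqref{eq:gap} vanish, so the list is optimal. Each of these two stages costs $O(m^{3/2}p^{1/2}\log^2n)$ queries, and the costs along the recursion form a geometric series. Section~\ref{sec:exchange} and Lemma~\ref{lem:search}(a)--(c) now give a block chain.
\end{proof}

\subsection{A random walk for large denominators}\label{sec:walk}

Put $P=\lceil m^{3/5}\rceil$. Theorem~\ref{thm:short} uses $O(m^{9/5}\log^2n)$ queries when the denominator of $\lambda$ is at most $P$. Suppose now that its denominator in lowest terms is greater than $P$ and at most $n$.

Let $q_1/p_1<\lambda<q_2/p_2$ be the neighbors of $\lambda$ among the reduced fractions with denominator at most $P$. As consecutive Farey fractions, they satisfy
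\[
 \frac{q_2}{p_2}-\frac{q_1}{p_1}=\frac1{p_1p_2},\qquad p_1+p_2>P .
\]
Use Theorem~\ref{thm:short} to find minimizers $A$ at $q_1/p_1$ and $Z$ at $q_2/p_2$. By~\eqref{eq:monotone}, all minimizers at $\lambda$ lie between them. We are done if $A=Z$. Otherwise replace the matroid by $\mathcal M[A,Z]$, keeping the names $N$ and $r$. Now $\varnothing$ is a minimizer at $q_1/p_1$ and $N$ is a minimizer at $q_2/p_2$. In particular, $q_1/p_1\leq r(N)/|N|\leq q_2/p_2$.

Let $q/p$ be a neighbor with the smaller denominator, and set $\alpha=\lceil2m/P\rceil$. Then
\begin{equation}\label{eq:near}
 0<|p\lambda-q|<1,\qquad
 \bigl|p\,r(N)-q|N|\bigr|\leq\frac{|N|}{\max\{p_1,p_2\}}\leq\alpha .
\end{equation}
For a list of $p$ bases, call $v$ \emph{special} if $c(v)\neq q$. Call the list \emph{admissible} if $c(v)-q$ has the sign of $p\lambda-q$ at every special element. An optimal list for $(p,q)$ is admissible. Indeed, at the lower neighbor it has no underloaded element, because $\varnothing$ is a minimizer, and at the upper neighbor it has no overloaded element, because $N$ is one. We compute such a list by Theorem~\ref{thm:short}. By~\eqref{eq:near}, every admissible list satisfies
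\begin{equation}\label{eq:few}
 \sum_{v\in N}|c(v)-q|\leq\alpha .
\end{equation}

Given an admissible list, put $d(v)=p\lambda-c(v)$, so that
\begin{equation}\label{eq:split}
 p\,f_\lambda(S)=g(S)-d(S).
\end{equation}
No $d(v)$ is zero. Call $v$ \emph{positive} or \emph{negative} according to the sign of $d(v)$. The special elements form one of these two classes, and they satisfy $|d(v)|<|c(v)-q|$. A transfer from a positive element to a negative one moves the load of the special end one step towards $q$, and moves the load of the other end one step in the permitted direction. It therefore keeps the list admissible.

One step of the walk is as follows.
\begin{enumerate}
\item Find all pairs $(v,u)$ such that $v$ is positive, $u$ is negative, and $v$ reaches $u$ in the exchange graph. One search by Lemma~\ref{lem:search}(a) or (c) for each special element suffices.
\item Form a network with an arc of infinite capacity for each such pair. Join a source to each positive $v$ with capacity $d(v)$, and each negative $u$ to a sink with capacity $-d(u)$. Compute a maximum flow $z$. By~\eqref{eq:few}, its value $|z|$ is at most $\alpha$.
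\item Choose the pair $(v,u)$ with probability $z(v,u)/\alpha$ and make a transfer from $v$ to $u$. With the remaining probability, leave the list unchanged.
\end{enumerate}
A step costs $O(\alpha m\log n)$ queries. Let $\mathcal Y$ be the family of sets $Y\subseteq N$ which, together with the source, form the source side of a minimum cut in the network. The first part of the next lemma is a form of Picard's reduction of closure problems to cuts~\cite{Pic76}. The second part says that each step makes progress on every minimizer, although none of them is known.

\begin{lemma}\label{lem:drift}
The members of $\mathcal Y$ are exactly the sets that minimize $f_\lambda$ among the closed sets. If $g'$ denotes the deficiency after one step, then
\[
 \mathbb E\,g'(S)\leq(1-1/\alpha)\,g(S)\qquad(S\in\mathcal U_\lambda).
\]
\end{lemma}
\begin{proof}
Let $d^+$ be the sum of the positive values of $d$. The cut of a set $Y$ is finite exactly when no pair from step~1 leaves $Y$, and then its capacity is $d^+-d(Y)$. Every closed set has a finite cut.

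Let $Y\in\mathcal Y$, and let $Y'$ be the closed set reachable from the positive elements of $Y$. It contains all positive elements of $Y$, and all its negative elements lie in $Y$. Since $d$ never vanishes, $Y'\neq Y$ would give $d(Y')>d(Y)$ and a smaller cut. Hence $Y$ is closed. Thus $\mathcal Y$ consists of the closed sets that maximize $d$, and the maximum is $d^+-|z|$. By~\eqref{eq:closed} and~\eqref{eq:split}, this proves the first claim.

Put $y=\sum_{(v,u)}z(v,u)(\mathbf 1_{\{v\}}-\mathbf 1_{\{u\}})$. The capacities make $d-y$ nonnegative on positive elements and nonpositive on negative ones. So for every $S\subseteq N$ and $Y\in\mathcal Y$,
\[
 d(S)-y(S)\leq d^+-|z|=d(Y).
\]
If $S\in\mathcal U_\lambda$, then $f_\lambda(S)\leq f_\lambda(Y)$, which by~\eqref{eq:split} reads $g(S)-d(S)\leq-d(Y)$. Adding the two inequalities gives $g(S)\leq y(S)$. The expected change of the load vector in step~3 is $y/\alpha$. Therefore $\mathbb E\,g'(S)=g(S)-y(S)/\alpha\leq(1-1/\alpha)g(S)$.
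\end{proof}

\begin{theorem}\label{thm:one}
For every fraction $\lambda\in[0,1]$ with denominator at most $n$, a block chain at $\lambda$ can be found with high probability using $O(m^{9/5}\log^2n)$ queries.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:short}, we may assume that the denominator exceeds $P$. Pass to the minor as above and run the walk for $K\alpha$ steps. Initially $g(S)\leq pm\leq n^2$. By Lemma~\ref{lem:drift}, a fixed minimizer has expected final deficiency at most $n^2\exp(-K)$. Deficiencies are nonnegative integers, so this also bounds the probability that it is not closed at the end.

Apply this to $X^-_\lambda$ and, for each variable block, to the smallest minimizer containing it. With high probability these at most $m+1$ sets are all closed. Every minimizer is a union of some of them, so every minimizer is closed. Perform steps~1 and~2 once more. Lemma~\ref{lem:drift} now gives $\mathcal Y=\mathcal U_\lambda$. The source sides of minimum cuts are the sets that contain the source, avoid the sink, and are left by no arc of the residual network~\cite{PQ80}. The strongly connected components of that network give a block chain without further queries. Adding $A$ to its first set gives a block chain of the original matroid.

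The three calls to Theorem~\ref{thm:short} cost $O(m^{3/2}P^{1/2}\log^2n)$ queries, and the walk costs $O(\alpha^2m\log^2n)$. Since $\alpha=O(m^{2/5})$, both are $O(m^{9/5}\log^2n)$.
\end{proof}

\subsection{All parameters at once}

We return to the input matroid. Let $\Lambda$ be the set of the $O(n^2)$ fractions in $[0,1]$ with denominator at most $n$. Within $[0,1]$, two distinct lines $\lambda\mapsto f_\lambda(S)$ can meet only over $\Lambda$. Hence a minimizer at a point strictly between consecutive members $\lambda'<\lambda''$ of $\Lambda$ is also a minimizer at $\lambda'$. By~\eqref{eq:monotone}, it equals $X^+_{\lambda'}$. It therefore suffices to treat $\Lambda$. We split the matroid along minimizers, as in Fujishige's decomposition algorithm~\cite{Fuj80}.

\begin{theorem}\label{thm:blocks}
Block chains at all parameters can be found with high probability using $O(n^{9/5}\log^3n)$ queries.
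\end{theorem}
\begin{proof}
A recursive call receives an interval of $\Lambda$, sets $A\subseteq Z$ between which all minimizers for that interval lie, and a base of $A$. We start with $\Lambda$, $\varnothing$ and $N$. If the interval is empty or $A=Z$, there is nothing to compute. Otherwise apply Theorem~\ref{thm:one} to $\mathcal M[A,Z]$ at the median $\lambda$ of the interval. Recurse with $(A,X^-_\lambda)$ on the smaller values and with $(X^+_\lambda,Z)$ on the larger ones. This is valid by~\eqref{eq:monotone}, and at most $|Z\setminus A|$ queries extend the base of $A$ to one of $X^+_\lambda$.

The recursion has depth $O(\log n)$. The minors at one depth have disjoint ground sets, so together they cost $O(n^{9/5}\log^2n)$ queries. A union bound over the $O(n^2)$ calls controls the error.
\end{proof}

For a loopless matroid, the fractional covering number and the strength are
\[
 a_f=\max_{T\neq\varnothing}\frac{|T|}{r(T)},\qquad
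 \rho_f=\min_{r(T)<r(N)}\frac{|N\setminus T|}{r(N)-r(T)}.
\]
The empty set is the only minimizer for $\lambda<1/a_f$, and $N$ is the only minimizer for $\lambda>1/\rho_f$. At each of these two values there is a second minimizer. Thus $1/a_f$ and $1/\rho_f$ are the smallest and largest values with a variable block, and Theorem~\ref{thm:blocks} gives both exactly.

\section{Computing the order}\label{sec:order}

\subsection{From a block chain to one base}\label{sec:onebase}

Fix a reduced fraction $\lambda=q/p>0$ and a block chain $Q_1,\ldots,Q_k$ at $\lambda$. Work in $\mathcal M[X^-_\lambda,X^+_\lambda]$, where the minimum of $f_\lambda$ is zero. Choose a base $B$ greedily, scanning the blocks in the order of the chain. Every initial union has rank $\lambda$ times its size, so
\begin{equation}\label{eq:share}
 |B\cap Q_j|=\lambda|Q_j|\qquad(1\leq j\leq k).
\end{equation}
A union $S$ of blocks therefore has $f_\lambda(S)=r(S)-|B\cap S|$. By~\eqref{eq:closed}, it is a minimizer exactly when it is closed in the exchange graph of the single base $B$.

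Contract each block in this graph and delete the resulting loops. We call the result the \emph{block graph}. Its reachability relation is $\preceq$, and each of its arcs points to an earlier block of the chain. For $v\notin B$, one query decides whether $v$ has an arc into a given set.

\subsection{Learning reachability}

Consider an unknown directed graph on $k$ ordered vertices in which every arc points to an earlier vertex. A \emph{probe} asks whether a given vertex has an arc into a given set of earlier vertices. Probing every pair takes about $k^2/2$ probes, whereas there are only $2^{k^2/4+o(k^2)}$ orders on $k$ points~\cite{KR75}. We save the factor two with complete bipartite subgraphs, following the encoding of Munro and Nicholson~\cite{MN12}. Here they must be found while the order is being learned. Their existence comes from the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}.

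\begin{lemma}\label{lem:learn}
The reachability relation can be found deterministically in polynomial time with $k^2/4+O\bigl(k^2/\log^{1/3}(k+2)\bigr)$ probes.
\end{lemma}
\begin{proof}
We may assume that $k$ is large. Let $s$ be the largest integer with $8s^62^{4s^3}\leq k$, so that $s=\Theta(\log^{1/3}k)$. Process the vertices in order. When $x$ is processed, reachability among the earlier vertices is known. One probe then tests whether $x$ reaches some member of a set $U$ of earlier vertices: probe the set of earlier vertices that belong to $U$ or reach it.

We keep the earlier vertices divided into a \emph{reserve} $R$, some \emph{bundles}, and $O(k/s)$ \emph{loose} vertices. A bundle is a pair $(V,V')$ of disjoint $s$-sets such that every vertex of $V$ reaches every vertex of $V'$. We find the vertices reached by $x$ as follows.
\begin{enumerate}
\item Test each loose vertex separately.
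\item For each bundle, test whether $x$ reaches $V$. If so, it reaches all of $V'$, and we test the members of $V$ separately. If not, test the members of $V'$ separately. This takes $s+1$ probes.
\item Divide $R$ into $\lceil|R|/s\rceil$ groups of size at most $s$. Test each group, and test separately the members of each group that $x$ reaches.
\end{enumerate}
If $x$ reaches at most $k/s^2$ members of $R$, call it \emph{light} and add it to $R$. Otherwise call it \emph{heavy} and put it in a pool.

Whenever the pool has $4s^4$ members, we clear it. While at least $4s^3$ members remain, we form a bundle with $V$ taken from the pool and $V'$ taken from $R$. The remaining members, fewer than $4s^3$, are set aside for good. The loose vertices are those in the pool and those set aside. There are at most $4s^4+k/s=O(k/s)$ of them.

To find a bundle, choose $4s^3$ members of the pool. The reserve shrinks only during a clearing, so it has lost at most $4s^4\leq k/(2s^2)$ vertices since any of them arrived. Each of them therefore still reaches at least $k/(2s^2)$ members of $R$. This gives at least $2sk$ reachable pairs. Members of $R$ reached by fewer than $s$ chosen vertices account for at most $sk$ pairs. So at least $k/(4s^2)\geq s2^{4s^3}$ members of $R$ are reached by at least $s$ chosen vertices. Some $s$ of them are reached by exactly the same chosen vertices, and this gives a bundle without any probe.

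Suppose that there are $b$ bundles when $x$ is processed. Each has $s$ heavy and $s$ light vertices. Hence $sb$ is at most the number of earlier heavy vertices, and $sb+|R|$ equals the number of earlier light vertices. A light vertex costs at most $sb+O(k/s)$ probes, because it reaches at most $k/s^2$ groups. A heavy vertex costs at most $sb+|R|+O(k/s)$. Apart from $O(k^2/s)$ probes, the total is therefore at most the number of pairs of a light and a heavy vertex. This is at most $k^2/4$.
\end{proof}

\begin{theorem}\label{thm:upper}
With high probability, the prime partitions and their orders at all parameters can be computed in polynomial time with
\[
 \frac{n^2}{16}+O\Bigl(\frac{n^2}{\log^{1/3}n}\Bigr)
\]
queries. For a single parameter $t=p/q\geq1$ in lowest terms, the constant $1/16$ can be replaced by $(p-q)/(4p^2)$.
\end{theorem}
\begin{proof}
Compute the block chains by Theorem~\ref{thm:blocks}. Fix a reduced fraction $\lambda=q/p>0$ with variable blocks, put $n_\lambda=|X^+_\lambda\setminus X^-_\lambda|$, and choose $B$ as in Section~\ref{sec:onebase}. By~\eqref{eq:share}, the size of each block is a multiple of $p$. Cut each block into \emph{pieces} with $q$ elements in $B$ and $p-q$ elements outside $B$. There are $k=n_\lambda/p$ pieces, and we order them along the chain.

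Join one piece to another if they lie in different blocks and $B$ supplies an arc from the first to the second. A probe in this graph costs at most $p-q$ queries, one for each element of the piece outside $B$. Reachability between pieces determines $\preceq$: identify the pieces of each block and take the transitive closure. Since $(p-q)k\leq n_\lambda$, Lemma~\ref{lem:learn} finds the order with at most
\[
 \frac{p-q}{4p^2}\,n_\lambda^2+O\Bigl(\frac{n_\lambda\,n}{\log^{1/3}n}\Bigr)
\]
queries. Finally, $(p-q)/p^2\leq(p-1)/p^2\leq1/4$, and $\sum_\lambda n_\lambda\leq n$ by~\eqref{eq:monotone}.
\end{proof}

Randomness is used only for the block chains. At an integer parameter $1\leq t\leq n$, Quanrud's deterministic algorithm~\cite{Qua24} finds $t$ bases with largest union using $\widetilde O(n^{3/2})$ queries. They form an optimal list for $(t,1)$. With Lemma~\ref{lem:search}, the bound for such a parameter thus holds deterministically.

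\subsection{A matching lower bound}\label{sec:lower}

Let $t=p/q>1$ be in lowest terms and put $k=\lfloor n/p\rfloor$. Every order on $k$ blocks occurs at $t$. To see this, fix disjoint sets $Q_1,\ldots,Q_k\subseteq N$ of size $p$, and let $\preceq$ be any order on them. Give each $Q_i$ a set of $q$ slots. An element of $Q_i$ may use the slots of every $Q_j\succeq Q_i$. Each remaining element has one private slot. Call a set independent if its elements can be assigned distinct slots. This is a loopless transversal matroid.

Let $\nu(T)$ be the number of slots available to at least one element of $T$, and put $\lambda=q/p<1$. By K\"onig's theorem, $r(S)=\min_{T\subseteq S}\{|S\setminus T|+\nu(T)\}$, and so
\[
 f_\lambda(S)=\min_{T\subseteq S}\bigl\{(1-\lambda)|S\setminus T|+\nu(T)-\lambda|T|\bigr\}.
\]
Each $Q_i$ met by $T$ contributes its own $q$ slots and at most $p$ elements. Hence $\nu(T)\geq\lambda|T|$, with equality exactly when $T$ is the union of an upper set of the $Q_i$. These unions are therefore the minimizers. The variable blocks are $Q_1,\ldots,Q_k$, with the prescribed order.

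\begin{theorem}\label{thm:lower}
Let $t=p/q>1$ be in lowest terms. An algorithm that returns the prime partition at $t$ and its order, with probability at least $1/2$ on every matroid with $n$ elements, makes at least $\lfloor n/(2p)\rfloor^2-1$ queries in the worst case.
\end{theorem}
\begin{proof}
Put $h=\lfloor n/(2p)\rfloor$. Every set of relations $Q_i\prec Q_j$ with $i\leq h<j\leq2h$ is an order. This gives $2^{h^2}$ matroids with different answers. Once its random choices are fixed, an algorithm making at most $b$ queries has at most $2^b$ outputs. Its average success probability on these matroids is thus at most $2^{b-h^2}$.
\end{proof}

Taking $t=2$ and comparing with Theorem~\ref{thm:upper} gives our main result.

\begin{corollary}\label{cor:main}
The randomized query complexity of computing the prime partition and its order is $(1/16+o(1))n^2$. This holds both when one rational parameter is given as input and when all parameters are required. At every fixed rational $t>1$ the complexity is $\Theta(n^2)$, and at $t=p/(p-1)$ it is $(1+o(1))n^2/(4p^2)$.
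\end{corollary}

\section{Matroid covering games}\label{sec:game}

\subsection{The game and its core}
Let $\mathcal M$ be loopless. The cost $\gamma(S)$ of a coalition $S\subseteq N$ is the least number of independent sets covering it, and $\gamma(N)=\lceil a_f\rceil$. An \emph{allocation} is a vector $x\geq0$ with $x(N)=\gamma(N)$. The \emph{excess} of $S$ is $\gamma(S)-x(S)$. The \emph{core} consists of the allocations with no negative excess, and the \emph{least core} of those that maximize the smallest excess over all $S\subseteq N$. The \emph{nucleolus} $\eta$ is the allocation whose nondecreasing list of excesses is lexicographically largest.

Take the prime partition at $t=a_f$. The \emph{level} of a variable block is the number of blocks in a longest chain of $\preceq$ ending at it. Let $\operatorname{lev}(v)$ be the level of the variable block containing $v$, and zero if there is none. We use two results of Liu, Xiao, and Fang~\cite[Theorems~4.1, 4.3 and~4.6]{LXF26}. First, the least core consists of the allocations that vanish outside the variable blocks, are constant on each of them, and are nondecreasing along $\preceq$. It equals the core if $a_f$ is an integer, and otherwise the core is empty. Second, in both cases,
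\begin{equation}\label{eq:nucleolus}
 \eta(v)=\frac{\lceil a_f\rceil\operatorname{lev}(v)}{\sum_{u\in N}\operatorname{lev}(u)} .
\end{equation}

\begin{corollary}
The randomized query complexity of describing the core, or the least core, by linear inequalities is $(1/16+o(1))n^2$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. The matroids of Section~\ref{sec:lower} with $t=2$ have $a_f=2$, so the core equals the least core. An allocation spread evenly over a nonempty union of the $Q_i$ lies in the core exactly when these blocks form an upper set. Different orders therefore give different cores, and the count in Theorem~\ref{thm:lower} applies.
\end{proof}

\subsection{The nucleolus}
Formula~\eqref{eq:nucleolus} needs only the levels, and these can be found from few arcs of the block graph.

\begin{theorem}\label{thm:nucleolus}
The nucleolus of the matroid covering game can be computed with high probability in polynomial time with $O(n^{9/5}\log^3n)$ queries.
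\end{theorem}
\begin{proof}
Theorem~\ref{thm:blocks} gives $a_f$ and a block chain at $1/a_f$. Choose $B$ as in Section~\ref{sec:onebase}, and reverse the chain so that all arcs of the block graph point forward. The level of a block is one more than the largest level of a block with an arc into it, and it is one if there is no such block.

Give every block the tentative level one, and process the whole list recursively. When we enter an interval of the list, its tentative levels already account for all arcs from blocks before the interval. For a single block, the tentative level is then correct. For a longer interval, first process its first half. Let $U$ be the union of the blocks in its second half. Scan the elements $v\notin B$ of the first half in nonincreasing order of level. While $v$ has an arc into $U$, find its head by binary search. Raise the tentative level of the block containing the head to at least $\operatorname{lev}(v)+1$, and remove that block from $U$. A block is removed by the first scanned element with an arc into it, and this element has the largest level among all such elements of the first half. So the tentative levels now account for the first half, and we process the second half.

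Apart from its recursive calls, an interval costs one unsuccessful query per scanned element and $O(\log n)$ queries per removed block. The recursion has depth $O(\log n)$, so all levels are found with $O(n\log^2n)$ queries. Formula~\eqref{eq:nucleolus} gives $\eta$.
\end{proof}

In Section~\ref{sec:lower} with $t=2$, the $\lfloor n/2\rfloor!$ linear orders give different nucleoli. The nucleolus therefore needs $\Omega(n\log n)$ queries. Its exact query complexity, between this bound and Theorem~\ref{thm:nucleolus}, remains open.

\end{document}
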